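\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\bbot}{{\perp\!\!\!\perp}}
\newcommand{\bv}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\newcommand{\ps}{\cdot}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\If}{\mathrm{if}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\indi}{^{\mathrm{int}}}
\newcommand{\QED}{\par\nopagebreak{\sc q.e.d.}\par\medskip}
\newcommand{\rem}[1]{\par\smallskip\noindent{\small{\bfseries Remark.} #1}\par\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Ultrafilter on $\NN$, parallel or and axiom of choice\\ in classical realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

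\begin{document}
\maketitle

\section*{Introduction}
We determine here for which poles the ultrafilter axiom is realized, in classical realizability with the signature instruction, and how much choice is obtained when the ultrafilter is added by forcing.

In [7], Krivine extracts programs from proofs which use dependent choice and a selective ultrafilter on $\NN$. He starts from a usual realizability structure SR$_0$, given by an arbitrary pole. He then builds a structure SR$_1$, whose processes carry a forcing condition managed through a global memory. The conditions are the infinite sets of integers. We strengthen and complete his theorem as follows.

\smallskip\noindent
$\bullet$~~\emph{For every pole, the same structure SR$_1$ realizes a well ordering of $\RR$}, by programs which do not depend on the pole (theorems~\ref{wo} and~\ref{sr1}).

\smallskip\noindent
$\bullet$~~\emph{SR$_0$ itself realizes the existence of a non trivial ultrafilter on $\NN$ if and only if some quasi-proof is a parallel or}\footnote{A term $\theta$ is a \emph{parallel or} if $\theta\star\xi\ps\eta\ps\pi$ is in the pole as soon as one of $\xi,\eta$ realizes $\bot$ (see [4]).}\emph{, and then it realizes the full axiom of choice} (theorem~\ref{main}). The same holds for a Vitali set and for choice in families of pairs. Thus SR$_0$ is sufficient for the ultrafilter only in this degenerate case.

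\smallskip\noindent
$\bullet$~~\emph{The forcing of {\rm[7]} gives the full axiom of choice if and only if an explicit formula NS, about non standard integers, is realized} (theorem~\ref{ac}). On the machine of [7], without parallel or, both NS and its negation occur (theorem~\ref{poles}). In particular, $\RR$ cannot be replaced by $\Pw(\RR)$ in the first result.

\smallskip\noindent
Programs for a well ordering of $\RR$ and for the axiom of choice are already known, in other structures. Krivine treats the well ordering in [8] with a second set of conditions, and in [11] by bar recursion, in an algebra without signature. In [12] he realizes the full axiom by forcing over a particular algebra, with a parallel instruction, whose characteristic Boolean algebra has four elements. The closest negative result is in [9]: for one pole, that of the \emph{model of threads}, $\RR$ is not well orderable. Theorem~\ref{main} concerns a much weaker axiom and all poles. It shows, for instance, that the model of threads has no non trivial ultrafilter on $\NN$.

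We use two tools. One is the ultrafilter $\D$ and the inner model found by Krivine in [10]. The other is that the signature instruction decomposes every definable class into countably many pieces defined by formulas of the ground model (lemma~\ref{dec}).

\section*{Realizability models}

\subsection*{The machine}
Terms, stacks and processes are those of SR$_0$ in [7]. The terms are the closed $\lambda$-terms with the continuations $\kk_\pi$ and countably many instructions, among which $\cc$, $\sigma$ and the read and write instructions $\chi,\chi'$. A \emph{quasi-proof} is a term without continuation. We write $\Pi$ for the set of stacks and $\ul n$ for the numeral of $n$. The rule of the \emph{signature} $\sigma$ is
\[\sigma\star\xi\ps\pi\succ\xi\star\ul{\#\pi}\ps\pi\]
where $\#:\Pi\to\NN$ is a fixed injection. A \emph{pole} is a set $\bbot$ of processes which is \emph{saturated}: if $p\succ p'$ and $p'\in\bbot$, then $p\in\bbot$. It is \emph{coherent} if no quasi-proof realizes $\bot$.

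\subsection*{Realizability in set theory}
We use the realizability of [6,9]. The \emph{ground model} $\M$ satisfies ZF with a global well ordering, a theory which is conservative over ZFC. Its elements are the \emph{individuals}, and each functional definable in $\M$ is a function symbol. A closed formula $F$ has a value $\|F\|\subset\Pi$, and $\xi\Vdash F$ means that $\xi\star\pi\in\bbot$ for every $\pi\in\|F\|$. We need the following clauses:

\smallskip\noindent
$\bullet$~~$\|\bot\|=\Pi$; \ $\|a\neps b\|=\{\pi;\ (a,\pi)\in b\}$.\\
$\bullet$~~$\|a\ne b\|$ is $\Pi$ if $a=b$ and $\emptyset$ otherwise; the formula $a=b$ is $a\ne b\to\bot$.\\
$\bullet$~~$\|F\to G\|=\{\xi\ps\pi;\ \xi\Vdash F,\ \pi\in\|G\|\}$.\\
$\bullet$~~$\|\forall x\,F\|=\bigcup_a\|F(a)\|$; \ $\|\forall x^{\gimel E}F\|=\bigcup_{a\in E}\|F(a)\|$.\\
$\bullet$~~$\|\forall n\indi F\|=\{\ul n\ps\pi;\ n\in\NN,\ \pi\in\|F(n)\|\}$.\\
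$\bullet$~~$\|a=b\hookrightarrow F\|$ is $\|F\|$ if $a=b$ and $\emptyset$ otherwise. This formula is interchangeable with $a=b\to F$.

\smallskip\noindent
The second order formulas of SR$_0$ are particular cases: a predicate $X:\NN\to\Pw(\Pi)$ is represented by the individual $\{(n,\pi);\ \pi\in X(n)\}$.

A formula is \emph{realized} if some quasi-proof realizes it, and \emph{uniformly realized} if one quasi-proof does so for all poles. The meaning of the function symbols may depend on the pole. We reason in an ordinary model $\N$ of the realized formulas. Each such argument is a deduction from finitely many uniformly realized formulas. By the adequacy lemma, \emph{every statement which we prove in $\N$ is therefore uniformly realized}. We start from three known facts, whose realizers do not depend on the pole. They are summarized in section~2 of [12].

\smallskip\noindent
{\bfseries 1. Sets} [6,9]. $\N$ satisfies ZF$_\varepsilon$, a set theory without extensionality, whose schemes apply to all formulas. Its extensional part $\N_\in$ is a model of ZF. Comprehension, collection and recursion may be used in $\N_\in$ with any formula of $\N$ which respects extensional equivalence. The \emph{integers} of $\N$, over which $\forall n\indi$ ranges, satisfy induction for all formulas. We identify them with the elements of the set $\omega$ of $\N_\in$, and we write $\RR$ for the set $\Pw(\omega)$ of $\N_\in$. In $\N$, ``finite'' and ``sequence'' always refer to $\omega$.

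\smallskip\noindent
{\bfseries 2. The Boolean model} [9,10]. For each formula $\psi(\vec x)$ of $\M$, its characteristic function is a function symbol $\bv{\psi(\vec x)}$. In $\N$, it takes its values in the \emph{characteristic Boolean algebra} $B=\gimel2$. With these values, the individuals of $\N$ form a Boolean elementary extension of $\M$, in which $\bv{x=y}=1$ means $x=y$. The quantifier $\forall x^{\gimel E}$ ranges over the set $\gimel E$ of those $x$ such that $\bv{x\in E}=1$. Skolem functions are function symbols. Hence each ultrafilter $z$ on $B$ gives an elementary extension $\M_z$ of $\M$, with
\[\M_z\models\psi(\vec x)\iff\bv{\psi(\vec x)}\in z.\]
The integers of $\N$ form an initial segment of those of $\M_z$.

\smallskip\noindent
{\bfseries 3. The inner model} [10]. Let Cl denote transitive closure. The $b\in B$ for which the relation $b\le\bv{y\in\mathrm{Cl}(x)}$ is well founded form an ultrafilter $\D$. The model $\M_\D$ is isomorphic, by a definable map $x\mapsto[x]$, to a transitive class $W$ of $\N_\in$ which contains all the ordinals. If $\M\models V=L$, then $W$ is the constructible universe of $\N_\in$.

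\smallskip\noindent
{\bfseries Notations.} The complement of $b\in B$ is $\bar b$. Two individuals $x,x'$ \emph{agree on $b$} if $b\le\bv{x=x'}$. An individual is defined \emph{internally} if it is obtained by applying a function symbol, that is, by a construction carried out in $\M$. For instance, $\If(1,x,y)=x$ and $\If(0,x,y)=y$ define internally an individual $\If(b,x,y)$, which agrees with $x$ on $b$ and with $y$ on $\bar b$. We have
\[\bv{\psi(\If(b,x,y))}=(b\wedge\bv{\psi(x)})\vee(\bar b\wedge\bv{\psi(y)}).\]

\subsection*{Countable decomposition}
The next lemma comes from Krivine's way of realizing non extensional choice with $\sigma$ (lemma~24 of [7]).

\begin{lemma}[Decomposition]\label{dec}
There is in $\N$ a set $K\subset\omega$ with the following property. For each formula $F(\vec x)$, there is a formula $Y_F(j,\vec x)$ of $\M$ such that, in $\N$:
\[F(\vec x)\iff(\exists j\in K)\ \bv{Y_F(j,\vec x)}=1.\]
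\end{lemma}\noindent
Let $K_0$ be the individual $\{(\#\pi,\pi);\ \pi\in\Pi\}$. Let $Y_F(j,\vec x)$ say that $j=\#\pi$ for some $\pi\in\|\neg F(\vec x)\|$. We have:
\[\lambda u\,u\Vdash\forall\vec x\,\forall j\,\big(\bv{Y_F(j,\vec x)}=1\hookrightarrow(\neg F(\vec x)\to j\neps K_0)\big),\]
\[\sigma\Vdash\forall\vec x\,\big(\forall j\indi(\bv{Y_F(j,\vec x)}=1\hookrightarrow j\neps K_0)\to\neg F(\vec x)\big).\]
Indeed, if $Y_F(j,\vec x)$ holds, then $\|j\neps K_0\|\subset\|\neg F(\vec x)\|$, because $\#$ is injective. This gives the first line. For the second, let $\xi$ realize the premise and let $\pi\in\|\neg F(\vec x)\|$. Then $Y_F(\#\pi,\vec x)$ holds and $\pi\in\|\#\pi\neps K_0\|$, so that $\xi\star\ul{\#\pi}\ps\pi\in\bbot$. We take for $K$ the set of integers $j$ such that $\neg(j\neps K_0)$.
\QED

\noindent
{\bfseries Notation.} From now on, formulas may have parameters in $\N$. They count among the variables $\vec x$ and are not written. Given $F(x)$, we define internally $w_j$ as the first $x$ such that $Y_F(j,x)$, or $\emptyset$ if there is none. Thus $\bv{Y_F(j,x)}\le\bv{Y_F(j,w_j)}$ for all $x$.

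If $\exists x\,F(x)$, we therefore have $F(w_j)$ for some integer $j$, and we can take the least one. Iterating this definable choice gives dependent choice, both for individuals and in $\N_\in$, as in [9]. The next lemma is essentially the embedding of $\gimel2$ into $\RR$ given there.

\begin{lemma}\label{dense}
There is a sequence $(d_k)_{k\in\omega}$ in $B$ such that every $c\ne0$ in $B$ lies above some $d_k\ne0$.
\end{lemma}\noindent
Let $F(c)$ be ``$c\in B$ and $c\ne0$'', and put $d_k=\bv{\neg Y_F(k,0)}$. In $\M$, if $c\in\{0,1\}$ and $Y_F(k,c)$, then $d_k\le c$ and $Y_F(k,d_k)$. Now let $c\ne0$ in $B$ and take $k\in K$ with $\bv{Y_F(k,c)}=1$. We get $d_k\le c$ and $\bv{Y_F(k,d_k)}=1$, hence $d_k\ne0$.
\QED

\begin{lemma}\label{quot}
Let $z$ be an ultrafilter on $B$, and $F(x)$ a formula which respects the equality of $\M_z$. There is $K'\subset\omega$ such that \ $F(x)\iff(\exists j\in K')\ \M_z\models Y_F(j,x)$.
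\end{lemma}\noindent
Put $K'=\{j\in K;\ \bv{Y_F(j,w_j)}=1\}$. Lemma~\ref{dec} gives the implication from left to right. Conversely, let $j\in K'$ and $c=\bv{Y_F(j,x)}\in z$. For $x'=\If(c,x,w_j)$ we have $\bv{Y_F(j,x')}=1$, hence $F(x')$. Since $\M_z\models x=x'$, we get $F(x)$.
\QED

\begin{lemma}\label{rect}
Let $b\in B$. Suppose that $R(x,y)$ implies $R(x',y')$ whenever $x,x'$ agree on $\bar b$ and $y,y'$ agree on $b$. Then there is a sequence $(w_j)_{j\in\omega}$ such that, for every $x$:
\[\exists y\,R(x,y)\ \Longrightarrow\ (\exists j\in\omega)\,R(x,w_j).\]
\end{lemma}\noindent
We use the $w_j$ associated with $F(u)\equiv R(u,u)$. If $R(x,y)$, then $u=\If(b,y,x)$ satisfies $F$. Take $j\in K$ with $\bv{Y_F(j,u)}=1$. Then $\bv{Y_F(j,w_j)}=1$, and so $\bv{Y_F(j,u')}=1$ for $u'=\If(b,w_j,u)$. Thus $R(u',u')$, which gives $R(x,w_j)$.
\QED

\begin{lemma}\label{baire}
Let $E$ be $2$ or $\omega$. In $\N_\in$, no sequence $(C_m)_{m\in\omega}$ of closed nowhere dense subsets of $E^\omega$ covers $E^\omega\cap W$.
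\end{lemma}\noindent
Apply lemma~\ref{quot}, with $z=\D$, to the formula ``$[x]$ is a pair $(m,g)$ with $g\in C_m$''. We obtain $K'\subset\omega$ and a family $(Y_{j,m})_{j,m\in\omega}$ of subsets of $E^\omega$, \emph{which belongs to $W$}, such that $C_m\cap W=\bigcup_{j\in K'}Y_{j,m}$. For $j\in K'$, the set $Y_{j,m}$ is nowhere dense, and this property is absolute for $W$. By Baire's theorem in $W$, some $g\in E^\omega\cap W$ avoids all those $Y_{j,m}$ which are nowhere dense. It belongs to no $C_m$.
\QED

\section*{The generic ultrafilter well orders $\RR$}
We force over $\N_\in$ with $\Pw(\omega)/\mathrm{fin}$, and we call $\U$ the generic ultrafilter. By dependent choice, no real is added. Using a recursive pairing, we view a real $S$ as a sequence $(S_m)_{m\in\omega}$ of subsets of $\omega$. We say that $S$ is a \emph{code} for $X$ if
\[S\in W\quad\text{and}\quad X=\{m\in\omega;\ S_m\in\U\}.\]

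\begin{theorem}\label{wo}
It is forced that every real has a code. Thus $\RR$ is well orderable in $\N_\in[\U]$. If $\M$ satisfies the continuum hypothesis, so does $\N_\in[\U]$.
\end{theorem}\noindent
Let $X\in\RR$ and let $p\subset\omega$ be infinite. Put $S_m^1=S_m$ and $S_m^0=\omega\setminus S_m$. Consider the reals $S$ such that
\[p\cap S_0^{e_0}\cap\dots\cap S_{m}^{e_m}\ \text{ is infinite for all }m\in\omega\text{ and }e_0,\dots,e_m\in\{0,1\}.\]
They form the intersection of a sequence of dense open sets. By lemma~\ref{baire}, one such $S$ is in $W$. Let $e_m=1$ if $m\in X$, and $e_m=0$ otherwise. Choose $n_0<n_1<\cdots$ with $n_m\in p\cap S_0^{e_0}\cap\dots\cap S_m^{e_m}$. The condition $q=\{n_m;\ m\in\omega\}$ is included in $p$ and almost included in each $S_m^{e_m}$. It forces that $S$ is a code for $X$. By density, $X$ has a code.

So, in $\N_\in[\U]$, $\RR$ is a surjective image of $\RR\cap W$, which is well orderable in $W$. If $\M$ satisfies the continuum hypothesis, then $\RR\cap W$ is in bijection with $\omega_1^W\le\omega_1$.
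\QED

\rem{In ZFC, this forcing collapses the continuum to the distributivity number [1], and the coding above is in the same spirit. Under $\omega\to(\omega)^\omega$, on the contrary, it adds no set of ordinals [5].}

We now state this result in the structure SR$_1$ of [7]. Its set of conditions is $P=\Pw(\Pi)^\NN$. The formula $\mathsf C[p]$ says that $p$ contains infinitely many integers, $pq$ is the intersection of $p$ and $q$, and $q\in\U$ stands for $\neg J(q)$, where $J$ is the generic ideal. The variables $X,S$ range over predicates of SR$_0$, and $X^+$ over predicates of SR$_1$.

Let $\unlhd$ be the well ordering of $\RR\cap W$ induced by that of $\M$, so that $S\in W$ is expressed by $S\unlhd S$. We treat $S\unlhd S'$ as an atomic formula of SR$_0$. Like the others, it has the value $\|S\unlhd S'\|\times P$ in SR$_1$. If $\M\models V=L$, no new symbol is needed: we use the usual $\Sigma^1_2$ ordering of the constructible reals.

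\begin{theorem}\label{sr1}
The following are realized in SR$_1$, by quasi-proofs independent of the pole:\\
i) $\forall X^+\,\exists S\,\big(S\in W\wedge\forall m\indi(X^+m\leftrightarrow S_m\in\U)\big)$;\\
ii) $\unlhd$ is a total order on the reals of $W$, and satisfies the least element scheme for all formulas of second order arithmetic written with $\U$ and $\unlhd$.\\
Hence the comparison of least codes is, in SR$_1$, a well ordering of $\RR$.
\end{theorem}\noindent
By theorem~29 of [7], each $X^+$ has the same integers as some $X$. We may thus suppose that the formula $F$ to be realized has no variable $X^+$. By theorem~15 and proposition~19 of [7], it is enough to realize $\mathbf 1\Vdash^fF$ in SR$_0$; the quasi-proofs which effect this transfer do not depend on the values of the atomic formulas. The relation $\Vdash^f$ is defined by:

\smallskip\noindent
$p\Vdash^fA\ \equiv\ \mathsf C[p]\to A$ \ for $A$ atomic in SR$_0$; \quad $p\Vdash^fJ(q)\ \equiv\ \neg\mathsf C[pq]$;\\
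$p\Vdash^f(G\to H)\ \equiv\ \forall q\,((q\Vdash^fG)\to(pq\Vdash^fH))$; \quad $\Vdash^f$ commutes with $\forall$.

\smallskip\noindent
These are the clauses of forcing with $\Pw(\omega)/\mathrm{fin}$, the finite sets being kept as a zero condition. So $\mathbf 1\Vdash^fF$ says that $F$ is forced to hold in $\N_\in[\U]$. For (i), this is theorem~\ref{wo}. For (ii), it holds because $\unlhd$ is isomorphic to an ordinal of $\N_\in$.
\QED

\noindent
The compilation of proofs into programs given in [7] therefore applies, with the same conditions and the same memory management, to proofs which also use a well ordering of $\RR$.

\section*{Ultrafilter and parallel or}
We show that an ultrafilter on $\omega$ in $\N_\in$ is incompatible with a non trivial algebra $B$. Such an algebra yields an ill founded model $\M_z$. The ultrafilter, applied along a descending sequence of $\M_z$, contradicts a combinatorial lemma which holds in that model.

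\subsection*{A second ultrafilter on $B$}
The algebra $B$ need not be well orderable, so the existence of $z$ requires a proof. A real $\rho$ is \emph{traced} in $\M_z$ if $\rho=\{n\in\omega;\ \M_z\models n\in y\}$ for some individual $y$.

\begin{lemma}\label{point}
Let $b\in B$, $b\ne0$, $b\notin\D$. There are an ultrafilter $z$ on $B$ with $b\in z$, and a real which is not traced in $\M_z$.
\end{lemma}\noindent
For $g\in\omega^\omega$, define a non increasing sequence of non zero elements of $B$ by:
\[e^g_0=b;\qquad e^g_{n+1}=d_{g(n)}\ \text{ if }0\ne d_{g(n)}\le e^g_n;\qquad e^g_{n+1}=e^g_n\ \text{ otherwise.}\]
Say that $e$ \emph{decides} $c$ if $e\le c$ or $e\le\bar c$. For each individual $y$, let $C_y$ be the set of $g$ such that no $e^g_n$ decides $b\wedge\bv{y=1}$. It is closed, since $e^g_n$ depends only on $g(0),\dots,g(n-1)$. It is nowhere dense: by lemma~\ref{dense}, given these values, we can choose $g(n)$ so that $e^g_{n+1}$ decides $b\wedge\bv{y=1}$.

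The formula $R(x,y)\equiv[x]\in C_y$ satisfies the hypothesis of lemma~\ref{rect}, because $\bar b\in\D$. So there is a sequence $(w_j)$ such that $W\cap\bigcup_yC_y\subset\bigcup_jC_{w_j}$. By lemma~\ref{baire}, some $g\in\omega^\omega\cap W$ belongs to no $C_y$. For $c\in B$ we have $\bv{c=1}=c$. Thus some $e^g_n$ decides $b\wedge c$, and it decides $c$ since $e^g_n\le b$. Therefore $z=\{c\in B;\ \exists n\ e^g_n\le c\}$ is an ultrafilter containing $b$.

Now apply lemma~\ref{rect} to the formula $[x]=\{n\in\omega;\ \M_z\models n\in y\}$, as we may since $\bar b\in\D$ and $b\in z$. It shows that only countably many reals of $W$ are traced in $\M_z$. By lemma~\ref{baire}, some real of $W$ is not.
\QED

\subsection*{A lemma on trees}
This subsection takes place in ZFC. Let $T$ be a non empty well founded tree of finite sequences. For $s\in T$, let $T_s$ be the set of nodes which extend $s$, including $s$. We add the elements of $2^T$ modulo~2.

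Let $Y\subset2^T$. A node $s$ is \emph{oriented} by $Y$ if there are no $X,X'\in Y$ such that $X'=X+1$ on $T_s$. It is a \emph{fork} of $Y$ if two distinct children of $s$ are oriented by $Y$.

\begin{lemma}\label{tree}
Let $(Y_j)_{j\in\NN}$ be a sequence of subsets of $2^T$. There is $X\in2^T$ such that neither $X$ nor $X+1$ is in $Y_j$, whenever $Y_j$ has more than $j$ forks.
\end{lemma}\noindent
For these indices $j$, in increasing order, choose pairwise distinct nodes $m_j$ such that $m_j$ is a fork of $Y_j$. Choose also two distinct children $s_j,s'_j$ of $m_j$ oriented by $Y_j$.

We define $X_s\in2^{T_s}$ by well founded recursion. We put $X_s(s)=0$ and, for each child $t$ of $s$, we put $X_s=X_t+\delta_t$ on $T_t$. The constant $\delta_t$ is $0$, except when $s=m_j$ and $t=s_j$. In that case, since $s_j$ and $s'_j$ are oriented, there are $\alpha,\beta\in2$ such that
\[X_{s_j}+\alpha+1\quad\text{and}\quad X_{s'_j}+\beta+1\]
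are not restrictions of elements of $Y_j$. We put $\delta_{s_j}=\alpha+\beta+1$. Then $X_{m_j}+\beta$ extends the first of these two functions, and $X_{m_j}+\beta+1$ extends the second. So neither $X_{m_j}$ nor $X_{m_j}+1$ is the restriction of an element of $Y_j$.

Let $X$ be the function obtained at the root. By induction on the length of $s$, its restriction to $T_s$ is $X_s$ or $X_s+1$. Taking $s=m_j$ gives the result.
\QED

\subsection*{The equivalence}
A \emph{flip set} is a set $\mathcal A\subset\RR$ which contains exactly one of $x,y$ whenever $y$ differs finitely from $\omega\setminus x$. The use of complementation on a tail to rule out ultrafilters is classical; see Feferman [3].

\begin{theorem}\label{main}
The equivalence of the following statements is uniformly realized:\\
i) there is a non trivial ultrafilter on $\omega$;\\
ii) there is a flip set;\\
iii) $\forall b^{\gimel2}(b\ne0\to(b\ne1\to\bot))$, that is $B=\{0,1\}$;\\
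iv) the axiom of choice.\\
Here (i), (ii) and (iv) refer to $\N_\in$. Consequently, for any pole, each of these statements is realized if and only if some quasi-proof is a parallel or.
\end{theorem}\noindent
The last assertion follows from the first, because the realizers of (iii) are, by definition, exactly the parallel ors. The implications (iv)~$\Rightarrow$~(i)~$\Rightarrow$~(ii) are clear.

\smallskip\noindent
(iii)~$\Rightarrow$~(iv). This is the known degenerate case. We have $\D=\{1\}$, so $x\mapsto[x]$ is injective on individuals. The $\varepsilon$-elements of any individual $a$ are thus in bijection with a subset of a set of $W$, which is well orderable. They map onto the elements of $a$ in $\N_\in$.

\smallskip\noindent
(ii)~$\Rightarrow$~(iii). Let $\mathcal A$ be a flip set and suppose $B\ne\{0,1\}$. There is then $b\ne0$ outside $\D$. Lemma~\ref{point} gives an ultrafilter $z\ni b$ and a real $\rho$ which is not traced in $\M_z$. We identify $\rho$ with its characteristic function.

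By the definition of $\D$ and dependent choice, there is a sequence $(a_n)_{n\in\omega}$ with $b\le\bv{a_{n+1}\in\mathrm{Cl}(a_n)}$. In $\M_z$, the ranks $\alpha_n$ of the $a_n$ are strictly decreasing. Define in $\M_z$ the tree $T$ of finite sequences
\[((\beta_0,e_0),\dots,(\beta_{l-1},e_{l-1}))\quad\text{with}\quad\alpha_0\ge\beta_0>\dots>\beta_{l-1}\ \text{ and }\ e_i\in2.\]
Then $\M_z$ satisfies ``$T$ is well founded''. By recursion on $n\in\omega$, we define its nodes
\[r_n=((\alpha_0,\rho(0)),\dots,(\alpha_{n-1},\rho(n-1))).\]
When $\M_z\models X\in2^T$, put $X^*=\{n\in\omega;\ \M_z\models X(r_n)=1\}$. Apply lemma~\ref{quot} to the formula ``$\M_z\models X\in2^T$, and $X^*\in\mathcal A$''. We obtain $K'\subset\omega$ and, \emph{in $\M_z$}, a sequence $(Y_j)$ of subsets of $2^T$ such that
\[X^*\in\mathcal A\iff(\exists j\in K')\ \M_z\models X\in Y_j.\tag{1}\]
Let $X$ be given by lemma~\ref{tree}, applied in $\M_z$. The reals $X^*$ and $(X+1)^*$ are complementary, so one of them is in $\mathcal A$. By (1), there is $j\in K'$ such that $X$ or $X+1$ is in $Y_j$. Therefore
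\[\M_z\models\text{``$Y_j$ has at most $j$ forks''.}\tag{2}\]

Every $r_n$ is oriented by $Y_j$. Indeed, suppose that $X',X''\in Y_j$ and that $X''=X'+1$ on $T_{r_n}$. Then $X'^*$ and $X''^*$ are complementary from $n$ on, and both are in $\mathcal A$ by (1). This is impossible.

Only finitely many $r_n$ are forks of $Y_j$. Otherwise, by induction on $k\in\omega$, there would be for each $k$ an $n\in\omega$ such that $\M_z$ satisfies ``$Y_j$ has at least $k$ forks of length $<n$''. For $k=j+1$ this contradicts (2).

So there is $n_0$ such that, for $n\ge n_0$, the node $r_{n+1}$ is the only child of $r_n$ oriented by $Y_j$. In $\M_z$, start from $r_{n_0}$ and move to the oriented child as long as there is exactly one. Since $\M_z$ regards $T$ as well founded, this path has a last node $s$. By induction on $n\in\omega$, it passes through every $r_n$ with $n\ge n_0$. Hence $s$ extends all the $r_n$. The second coordinates of $s$ then trace $\rho$ in $\M_z$, a contradiction.
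\QED

\rem{Choice in families of pairs gives a flip set: choose one of the classes of $x$ and $\omega\setminus x$ modulo finite sets. So does a Vitali set. Indeed, put $v(x)=\sum_{n\in x}1/n!$. A finite change of $x$ changes $v(x)$ by a rational, and $v(x)-v(\omega\setminus x)=\sum\pm1/n!$ is irrational. We put $x$ in $\mathcal A$ if the representative of $v(x)$ is smaller than that of $v(\omega\setminus x)$. These two axioms may thus be added to the list.}

\rem{The theorem applies to the algebras of [9]. Their instruction $\varsigma$ has the rule $\varsigma\star\xi\ps\eta\ps\pi\succ\xi\star\ul{n_\eta}\ps\pi$, where $n_\eta$ is the number of $\eta$. We take $\sigma=\lambda x\,\cc(\lambda k\,\varsigma xk)$ and $\#\pi=n_{\kk_\pi}$. Since $\gimel2$ is non trivial in the model of threads, this model has no non trivial ultrafilter on $\omega$ and no Vitali set.}

\section*{The full axiom of choice}
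An element $\nu$ of $\gimel\NN$ is \emph{infinite on $b$} if $b\wedge\bv{\nu\le n}=0$ for every integer $n$. We put:
\[\mathrm{St}(b)\equiv\forall\nu^{\gimel\NN}\,\neg\forall n\indi(b\wedge\bv{\nu\le n}=0),\]
\[\mathrm{NS}\equiv\forall b^{\gimel2}\,(\mathrm{St}(b)\to(\mathrm{St}(\bar b)\to\bot)).\]
If $b\in\D$ then $\mathrm{St}(b)$ holds, because $[\nu]$ is always an integer. So NS says that \emph{for each $b\notin\D$, some $\nu$ is infinite on $b$}.

We show that NS is equivalent to Blass's axiom of small violations of choice [2], with parameter $\RR$. The plan of obtaining choice by a set forcing over $\N_\in$ comes from [12].

\subsection*{Coding of sets}
{\bfseries Notations.} The letters $y,y'$ range over $\gimel\Pw(\NN^2)$. We put
\[y^\circ=\{n\in\omega;\ (\exists j\in K)\ \bv{(j,n)\in y}=1\}.\]
Every real $X$ has the form $y^\circ$: apply lemma~\ref{dec} to $F(n)\equiv n\in X$, and define internally $y=\{(j,n)\in\NN^2;\ Y_F(j,n)\}$.

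We define internally $y|n=y\cap(n\times n)$. The finite subsets $s$ of $\omega^2$ are identified, by recursion, with individuals. For $n\in\omega$, the values $\bv{y|n=s}$ with $s\subset n\times n$ form a finite partition of $1$. We write $y\approx y'$ if $\bv{y|n=y'|n}=1$ for all $n\in\omega$. Equivalently, $\bv{(j,n)\in y}=\bv{(j,n)\in y'}$ for all $j,n\in\omega$. This implies $y^\circ=y'^\circ$.

\begin{lemma}\label{svc}
Assume NS. Then each non empty set of $\N_\in$ is a surjective image of $\alpha\times\RR$, for some ordinal $\alpha$.
\end{lemma}\noindent
Let $a\in W$, and let $r$ be a real, viewed as a set of tuples $(k,j,n,s)$ with $k,j,n\in\omega$ and $s\subset n\times n$. Let $E(a,r)$ be the set of pairs $(i,y^\circ)$ such that, for some $j\in K$:

\smallskip\noindent
(a) $(j,i,[y])\in a$;\\
(b) $(k,j,n,s)\in r$ whenever $d_k\le\bv{y|n=s}$.

\smallskip\noindent
We first show that \emph{if $I\in W$, every set $A\subset I\times\RR$ of $\N_\in$ has the form $E(a,r)$.}

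Let $F(x,y)$ be the formula $([x],y^\circ)\in A$. Take an individual $u$ with $[u]=I\cup\{\emptyset\}$ and $\bv{\emptyset\in u}=1$. Define internally:
\[Y=\{(j,x,y)\in\NN\times u\times\Pw(\NN^2);\ Y_F(j,x,y)\},\]
\[S=\{(j,n,y|n);\ (j,x,y)\in Y,\ n\in\NN\}.\]
Put $a=[Y]$ and $r=\{(k,j,n,s);\ d_k\le\bv{(j,n,s)\in S}\}$. By lemma~\ref{dense}, condition (b) now means $\bv{y|n=s}\le\bv{(j,n,s)\in S}$ for all $n,s$, that is:
\[\bv{(j,n,y|n)\in S}=1\quad\text{for all }n\in\omega.\tag{3}\]

Let $(i,y^\circ)\in A$. Take $x$ with $[x]=i$. Replacing $x$ by $\If(\bv{x\in u},x,\emptyset)$, we may suppose $\bv{x\in u}=1$. Lemma~\ref{dec} gives $j\in K$ with $\bv{(j,x,y)\in Y}=1$. Then (a) and (3) hold. So $A\subset E(a,r)$.

Conversely, suppose that $j\in K$ and that (a) and (3) hold, with $i=[x]$. Then $b=\bv{(j,x,y)\notin Y}$ is not in $\D$. Let $\nu$ be infinite on $b$. Define internally a pair $(x',y')$ as follows. It is $(x,y)$ if $(j,x,y)\in Y$. Otherwise, it is the first pair such that $(j,x',y')\in Y$ and $y'|m=y|m$, with $m\le\nu$ as large as possible. By (3) for $n=0$, such a pair exists with Boolean value $1$. Thus $\bv{(j,x',y')\in Y}=1$, and $F(x',y')$ holds by lemma~\ref{dec}.

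On $\bar b$, the pairs $(x',y')$ and $(x,y)$ agree, so $[x']=i$. Let $n\in\omega$. On $b$ we have $n<\nu$, hence $m\ge n$ by (3). So $\bv{y'|n=y|n}=1$. Therefore $y'\approx y$, and $F(x',y')$ says that $(i,y^\circ)\in A$. We have shown $A=E(a,r)$.

\smallskip
The operation $E$ does not depend on $A$. We can thus define, by recursion on $\alpha$:
\[v(\alpha,a,r)=\{v(\beta,a',r');\ \beta<\alpha,\ ((\beta,a'),r')\in E(a,r)\}.\]
Every set $X$ of rank $\alpha$ is some $v(\alpha,a,r)$, by induction on $\alpha$. Indeed, by the induction hypothesis and collection, there is $I\in W$ such that each element of $X$ is some $v(\beta,a',r')$ with $\beta<\alpha$ and $(\beta,a')\in I$. We apply the above to
\[A=\{((\beta,a'),r')\in I\times\RR;\ \beta<\alpha,\ v(\beta,a',r')\in X\}.\]
Moreover $v$ maps $A$ onto $X$, and $I$ is well orderable.
\QED

\begin{lemma}\label{conv}
If, in $\N_\in$, there is a surjection $f:\alpha\times\RR\to\Pw(\RR)$ for some ordinal $\alpha$, then NS holds.
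\end{lemma}\noindent
Let $b\notin\D$. For $c\in B$, put $c^\flat=\{k;\ d_k\le c\}$; this real determines $c$ by lemma~\ref{dense}. Put $y^\sharp=\{(j,n,k);\ d_k\le\bv{(j,n)\in y}\}$, which determines $y$ up to $\approx$. With each $Z\in\gimel\Pw(\Pw(\NN^2))$, associate
\[\widehat Z=\{(y^\sharp,(b\wedge\bv{y\in Z})^\flat);\ y\in\gimel\Pw(\NN^2)\},\]
which we regard as a set of reals. Let $F(x,y,Z)$ say that $y,Z$ are in the sets just indicated, that $[x]\in\alpha$ and that $f([x],y^\circ)=\widehat Z$.

Define internally $(x_{j,y},Z_{j,y})$ as the first pair $(x,Z)$ such that $Y_F(j,x,y,Z)$, or $(\emptyset,\emptyset)$ if there is none. By Cantor's theorem in $\M$, we can define internally a subset $Z$ of $\Pw(\NN^2)$ which differs from all the $Z_{j,y}$, for $j\in\NN$ and $y\subset\NN^2$.

Since $f$ is onto, $F(x,y,Z)$ holds for some $x,y$. Take $j\in K$ with $\bv{Y_F(j,x,y,Z)}=1$, and put
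\[x'=\If(b,x_{j,y},x),\qquad Z'=\If(b,Z_{j,y},Z).\]
Then $\bv{Y_F(j,x',y,Z')}=1$, so $F(x',y,Z')$ holds. As $[x']=[x]$, we get $\widehat{Z'}=\widehat Z$. On the other hand, $b\le\bv{Z\ne Z'}$.

Choose internally $y_0$ with $b\le\bv{y_0\in Z\mathbin{\triangle}Z'}$. Since $\widehat Z=\widehat{Z'}$, there is $y_1\approx y_0$ such that $b\wedge\bv{y_1\in Z'}=b\wedge\bv{y_0\in Z}$. It follows that $b\le\bv{y_0\ne y_1}$. Define internally $\nu$ as the least $n$ such that $y_0|n\ne y_1|n$, or $0$ if there is none. Because $y_0\approx y_1$, it is infinite on $b$.
\QED

\begin{theorem}\label{ac}
The equivalence of the following statements is uniformly realized:\\
i) NS;\\
ii) in $\N_\in$, $\Pw(\omega)/\mathrm{fin}$ forces the axiom of choice;\\
iii) in $\N_\in$, some condition of $\Pw(\omega)/\mathrm{fin}$ forces that $\Pw(\RR)$ is well orderable.
\end{theorem}\noindent
(i)~$\Rightarrow$~(ii). By lemma~\ref{svc} and theorem~\ref{wo}, each set of $\N_\in$ is well orderable in $\N_\in[\U]$. Each set of $\N_\in[\U]$ is included in the image, under evaluation, of a set of names which belongs to $\N_\in$.\\
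(ii)~$\Rightarrow$~(iii) is trivial.\\
(iii)~$\Rightarrow$~(i). Some condition $p$ forces that a name $\dot g$ denotes a surjection from an ordinal $\alpha$ onto the set $\Pw(\RR)$ of $\N_\in$. Put $f(\beta,q)=A$ if $q$ is a condition below $p$ which forces $\dot g(\beta)=A$, and $f(\beta,q)=\emptyset$ if there is no such $A$. Then $f$ maps $\alpha\times\RR$ onto $\Pw(\RR)$, and lemma~\ref{conv} applies.
\QED

\subsection*{Two poles}
We now take exactly the machine of [7], with the instructions $\cc,\sigma,\chi,\chi'$ and a recursive numbering $\#$. Its reduction is deterministic and recursive, and creates no stack constant. As in [9], the stack constants $\pi_\theta$ are indexed recursively by the quasi-proofs $\theta$.

Let $\Omega=(\lambda x\,xx)(\lambda x\,xx)$. A process \emph{ends with $\varpi$} if it reduces to $\Omega\star\varpi$. It then loops, so there is at most one such $\varpi$.

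Let $P_0,P_1$ be disjoint saturated sets such that $P_i$ contains all the processes $\Omega\star\ul i\ps\pi$. Put $i(\theta)=1$ if $\theta\star\pi_\theta\in P_0$, and $i(\theta)=0$ otherwise. We define $\bbot$ by its complement:
\[p\notin\bbot\iff\text{for some $\theta$, the only stack constant in $p$ is $\pi_\theta$, and }p\notin P_{i(\theta)}.\]

\begin{lemma}\label{glue}
$\bbot$ is a coherent pole, for which $B\ne\{0,1\}$ is realized. Moreover, if $\pi$ contains $\pi_\theta$, then $\Omega\,\ul{i(\theta)}\,\kk_\pi\Vdash\bot$.
\end{lemma}\noindent
The complement of $\bbot$ is closed under reduction, and it contains every $\theta\star\pi_\theta$. So $\bbot$ is a coherent pole. A process with head $\Omega\,\ul{i(\theta)}\,\kk_\pi$ contains $\pi_\theta$ and belongs to $P_{i(\theta)}$, hence to $\bbot$.

Finally, $\zeta=\lambda f\,\cc(\lambda k\,f(\Omega\,\ul0\,k)(\Omega\,\ul1\,k))$ realizes the negation of formula (iii) of theorem~\ref{main}. Indeed, let $\xi$ be a parallel or. Then $\zeta\star\xi\ps\pi$ reduces to $\xi\star(\Omega\,\ul0\,\kk_\pi)\ps(\Omega\,\ul1\,\kk_\pi)\ps\pi$, in which one of the two arguments realizes $\bot$.
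\QED

\begin{theorem}\label{poles}
There are two coherent poles which realize ``there is no non trivial ultrafilter on $\omega$'', and such that:\\
i) the first realizes ``$\Pw(\omega)/\mathrm{fin}$ forces the axiom of choice'';\\
ii) the second realizes ``$\Pw(\omega)/\mathrm{fin}$ forces that $\RR$ is well orderable and that $\Pw(\RR)$ is not''.
\end{theorem}\noindent
By lemma~\ref{glue} and theorems~\ref{wo}, \ref{main} and~\ref{ac}, it suffices to choose $P_0,P_1$ so as to realize NS in the first case and $\neg$NS in the second.

\smallskip\noindent
i) Let $P_i$ be the set of processes which end with a stack of the form $\ul i\ps\pi$. It is recursively enumerable. Since recursive tests are $\lambda$-definable, we can compute from $\theta$ a term $h_\theta$, whose only stack constant is $\pi_\theta$, such that:

\smallskip\noindent
$h_\theta\star\ul n\ps\xi\ps\varpi\succ\Omega\,\ul1\,\kk_{\pi_\theta}\star\varpi$ \ if $\theta\star\pi_\theta$ reaches some $\Omega\star\ul0\ps\pi$ in at most $n$ steps;\\
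$h_\theta\star\ul n\ps\xi\ps\varpi\succ\xi\star\varpi$ \ otherwise.

\smallskip\noindent
Let $b\in\{0,1\}$, $t\Vdash\mathrm{St}(b)$, $t'\Vdash\mathrm{St}(\bar b)$ and $\pi\in\Pi$. We seek a fixed quasi-proof $\zeta$ with $\zeta\star t\ps t'\ps\pi\in\bbot$. We may suppose that $t\ps t'\ps\pi$ contains a single stack constant $\pi_\theta$. Consider the three processes
\[p_0=\theta\star\pi_\theta,\qquad p_1=t\star h_\theta\ps\pi,\qquad p_2=t'\star h_\theta\ps\pi.\]
$\bullet$~~Suppose $i(\theta)=1$, that is $p_0\in P_0$. Let $\nu$ be the least number of steps in which $p_0$ reaches some $\Omega\star\ul0\ps\pi'$. Then $h_\theta\Vdash\forall n\indi(c\wedge\bv{\nu\le n}=0)$ for both $c=0$ and $c=1$. Indeed, for $n<\nu$ the argument $\xi$ realizes $0\ne0$, that is $\bot$; for $n\ge\nu$ we use lemma~\ref{glue}. So $p_1,p_2\in\bbot$. They are therefore in $P_1$, and not in $P_0$.\\
$\bullet$~~Suppose $i(\theta)=0$, that is $p_0\notin P_0$. Then $h_\theta$ always follows its second rule, so it realizes the same formula for $c=0$ and any $\nu$. One of $b,\bar b$ is $0$. So one of $p_1,p_2$ is in $\bbot$, hence in $P_0$.

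Run $p_0,p_1,p_2$ by turns until one is found to be in $P_0$. Answer $1$ if it is $p_0$, and $0$ otherwise. This computes $i(\theta)$ as a partial recursive function of $j=\#(t\ps t'\ps\pi)$. There is thus a $\lambda$-term $G$ such that $G\star\ul j\ps\xi_0\ps\xi_1\ps\varpi\succ\xi_{i(\theta)}\star\varpi$ for all these $j$. With
\[\zeta=\sigma\,(\lambda j\,G\,j\,(\Omega\,\ul0)(\Omega\,\ul1))\]
we get $\zeta\star t\ps t'\ps\pi\succ\Omega\star\ul{i(\theta)}\ps t\ps t'\ps\pi\in\bbot$. So $\zeta\Vdash\mathrm{NS}$.

\smallskip\noindent
ii) Let $P_i$ be the least set of processes which contains:\\
$\bullet$~~those which end with a stack $\ul i\ps\pi$;\\
$\bullet$~~those which end with a stack $\ul2\ps\xi\ps\pi$, where $\xi\star\ul n\ps\pi\in P_i$ for all but finitely many $n$.

These sets are saturated. They are disjoint, by induction on the construction of $P_0$, because a process ends with at most one stack and two cofinite sets meet. The pole inherits the second rule: if $\xi\star\ul n\ps\pi\in\bbot$ for all but finitely many $n$, then $\Omega\star\ul2\ps\xi\ps\pi\in\bbot$. It follows that
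\[\lambda x\lambda h\,\Omega\,\ul2\,(\lambda n\,hnx)\Vdash\forall b^{\gimel2}(b\ne0\to\mathrm{St}(b)).\]
Indeed, let $x\Vdash b\ne0$ and $h\Vdash\forall n\indi(b\wedge\bv{\nu\le n}=0)$, with $\nu\in\NN$. For $n\ge\nu$ we have $b\wedge\bv{\nu\le n}=b$, so $h\star\ul n\ps x\ps\pi\in\bbot$ for every $\pi$.

By lemma~\ref{glue}, there is in $\N$ some $b\in B$ with $b\ne0$ and $\bar b\ne0$. Then $\mathrm{St}(b)$ and $\mathrm{St}(\bar b)$ both hold, and NS fails.
\QED

\rem{Lemma~\ref{glue} uses only that reduction is deterministic and creates no stack constant. So, whatever instructions of this kind are added to SR$_0$, there is a coherent pole which realizes the negation of the ultrafilter axiom. In particular, the read and write instructions do not suffice by themselves: the change of structure made in [7] is needed.}

\section*{References}
[1]~~B. Balcar, J. Pelant, P. Simon. {\em The space of ultrafilters on N covered by nowhere dense sets.}
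Fund. Math. 110 (1980), p. 11-24.

\smallskip\noindent
[2]~~A. Blass. {\em Injectivity, projectivity, and the axiom of choice.}
Trans. Amer. Math. Soc. 255 (1979), p. 31-59.

\smallskip\noindent
[3]~~S. Feferman. {\em Some applications of the notions of forcing and generic sets.}
Fund. Math. 56 (1965), p. 325-345.

\smallskip\noindent
[4]~~G. Geoffroy. {\em Classical realizability as a classifier for nondeterminism.}
LICS 2018. arXiv:1805.11392.

\smallskip\noindent
[5]~~J. M. Henle, A. R. D. Mathias, W. H. Woodin. {\em A barren extension.}
Methods in Mathematical Logic, Lecture Notes in Math. 1130 (1985), p. 195-207.

\smallskip\noindent
[6]~~J.-L. Krivine. {\em Typed lambda-calculus in classical Zermelo-Fraenkel set theory.}
Arch. Math. Logic 40 (2001), p. 189-205.

\smallskip\noindent
[7]~~J.-L. Krivine. {\em Structures de r\'ealisabilit\'e, RAM et ultrafiltre sur $\NN$.}
arXiv:0809.2394 (2008).

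\smallskip\noindent
[8]~~J.-L. Krivine. {\em Realizability algebras: a program to well order $\RR$.}
Log. Methods Comput. Sci. 7 (3:02) (2011). arXiv:1005.2395.

\smallskip\noindent
[9]~~J.-L. Krivine. {\em Realizability algebras II: new models of ZF + DC.}
Log. Methods Comput. Sci. 8 (1:10) (2012). arXiv:1007.0825.

\smallskip\noindent
[10]~~J.-L. Krivine. {\em On the structure of classical realizability models of ZF.}
TYPES 2014, LIPIcs 39 (2015), p. 146-161. arXiv:1408.1868.

\smallskip\noindent
[11]~~J.-L. Krivine. {\em Bar recursion in classical realisability: dependent choice and continuum hypothesis.}
arXiv:1502.00112 (2015).

\smallskip\noindent
[12]~~J.-L. Krivine. {\em A program for the full axiom of choice.}
Log. Methods Comput. Sci. 17 (3:21) (2021). arXiv:2006.05433.

\end{document}
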